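\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{{\mathbb{T}^N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diverg}{div}

\title{Sub-critical focusing Mean-Field Games:\\ a short proof of existence and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cirant and Tonon proved that time-dependent viscous Mean-Field Games with a local focusing coupling of sub-critical growth have a solution that minimises the associated energy. Their solution is weak in general, and classical in two subquadratic regimes. We give one short argument for all three results, which yields a regular solution in the whole sub-critical range, superquadratic Hamiltonians included. It rests on a gradient bound for Hamilton-Jacobi equations with almost optimal dependence on the supremum of the right-hand side. The bound follows from the maximum principle, and the only PDE results we quote concern linear parabolic equations.
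\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35K55, 49N70, 35Q89.}

\section{Introduction}

Mean-Field Games (MFG), introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe equilibria in large populations of identical agents. A game is called focusing when crowded places are cheaper than empty ones. The population then tends to concentrate, and the existence of equilibria depends on whether diffusion can offset this tendency.

We work on the torus $\T=\R^N/\mathbb Z^N$. With $Q=\T\times(0,T)$, the equilibrium conditions read
\begin{equation}\label{MFG}
\begin{cases}
-u_t-\Delta u+H(\nabla u)=-f(x,m) & \text{in } Q,\\
m_t-\Delta m-\diverg(\nabla H(\nabla u)\,m)=0 & \text{in } Q,\\
m(\cdot,0)=m_0,\quad u(\cdot,T)=u_T & \text{on } \T.
\end{cases}
\end{equation}
The data $m_0,u_T$ are of class $C^2$, and $m_0$ is a positive probability density. The Hamiltonian $H\in C^3(\R^N)$ is convex and, for some $\gamma>1$,
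\begin{equation}\label{Hass}
C_H^{-1}|p|^\gamma\le H(p)\le C_H(|p|^\gamma+1).
\end{equation}
Let $L$ be its Legendre transform and $\gamma'=\gamma/(\gamma-1)$. Convexity and \eqref{Hass} give
\begin{equation}\label{Lass}
C_L^{-1}|q|^{\gamma'}-C_L\le L(q)\le C_L(|q|^{\gamma'}+1),\qquad |\nabla H(p)|\le C(1+|p|)^{\gamma-1}.
\end{equation}
The coupling $f:\T\times[0,\infty)\to\R$ is continuous and has sub-critical growth:
\begin{equation}\label{fass}
|f(x,m)|\le C_f(1+m)^\alpha,\qquad 0<\alpha<\frac{\gamma'}{N}.
\end{equation}
This is weaker than the hypothesis of \cite{CT}, where $f\ge0$ and $|\partial_mf|\le c_f(1+m)^{\alpha-1}$.

Let $\Kcal_1$ be the convex set of pairs $(m,w)\in L^1(Q)\times L^1(Q;\R^N)$ such that $m\ge0$, $|w|^{\gamma'}m^{1-\gamma'}\in L^1(Q)$ and, in the sense of distributions,
\begin{equation}\label{FP}
m_t-\Delta m+\diverg w=0,\qquad m(0)=m_0.
\end{equation}
Let $\Kcal$ be the subset on which $m\in L^{\alpha+1}(Q)$. With $F(x,m)=\int_0^mf(x,\sigma)\,d\sigma$, the energy of $(m,w)\in\Kcal$ is
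\[
\Ecal(m,w)=\Acal(m,w)-\int_QF(x,m),\qquad \Acal(m,w)=\int_Q mL\Big(-\frac wm\Big)+\int_\T u_T\,m(T).
\]
Where $m=0$, both $mL(-w/m)$ and $|w|^{\gamma'}m^{1-\gamma'}$ stand for $0$ if $w=0$ and for $+\infty$ otherwise.

The threshold $\gamma'/N$ comes from the stationary problem \cite{C16}. Beyond it, time-dependent problems may have no solution \cite{CGh}. Below it, Cirant and Tonon \cite[Theorems 1.1--1.3]{CT} proved that \eqref{MFG} has a solution for which $(m,-m\nabla H(\nabla u))$ minimises $\Ecal$. Their solution is
\begin{itemize}
\item classical if $\gamma'>N+2$;
\item weak if $1<\gamma'\le N+2$;
\item classical if $2<\gamma'\le N+2$ and, in addition, $\alpha<\frac{\gamma'-2}{N+2-\gamma'}$.
\end{itemize}
Their proof combines Sobolev estimates for the Fokker-Planck equation, a convexification of $\Ecal$, the duality theory of \cite{CGPT}, a penalisation of $L$ and a blow-up analysis. Cirant and Goffi \cite{CGmax} later developed maximal $L^q$-regularity for Hamilton-Jacobi equations. From it they obtained classical solutions for all $\alpha<\gamma'/N$ when $\frac{N+2}{N+1}<\gamma\le2$, and for $\alpha<\frac{2}{(N+2)(\gamma-1)-2}$ when $\gamma\ge2$. The recent survey in \cite{G} lists this as the best available result.

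We prove the following statement, which does not distinguish between values of $\gamma$.

\begin{thm}\label{main}
Assume \eqref{Hass} and \eqref{fass}. Then \eqref{MFG} has a solution $(u,m)$, with $u,m\in W^{2,1}_p(Q)$ for every $p<\infty$, such that $(m,-m\nabla H(\nabla u))$ minimises $\Ecal$ on $\Kcal$. This pair is a weak solution in the sense of Definition \ref{weak}. If $f$ is locally H\"older continuous on $\T\times[0,\infty)$, it is a classical solution.
\end{thm}

Theorem \ref{main} contains the three results of \cite{CT}, with one necessary proviso. There $f$ is locally Lipschitz in $m$ but only assumed continuous in $x$, although H\"older continuity in $x$ is used to obtain classical solutions. Continuity alone is not enough for that conclusion (Remark \ref{holder}). To our knowledge, regularity in the whole range $\alpha<\gamma'/N$ is new for $\gamma>2$.

The proof rests on two estimates, one for each equation in \eqref{MFG}. For every small $\eps>0$,
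\[
\|\nabla u\|_\infty^{\gamma-\eps}\le\|f(\cdot,m)\|_\infty+C_\eps,\qquad \|m\|_\infty\le C(1+\|\nabla u\|_\infty)^{(\gamma-1)N}.
\]
Together they bound $m$ as soon as $(\gamma-1)N\alpha<\gamma$, which is exactly the condition $\alpha<\gamma'/N$. We may therefore truncate $f$, and for a bounded coupling the variational problem is elementary. We need neither Gagliardo-Nirenberg inequalities, nor the theory of weak solutions of convex MFG, nor blow-up arguments, nor nonlinear maximal regularity.

Several ingredients are borrowed. A remark at the end of \cite[Section 3]{CT} points out that a sufficiently uniform gradient bound would give classical solutions in the whole sub-critical range; our first estimate plays that role. Chaining polynomial bounds for the two equations is the strategy of \cite{GPS}. Linearising the non-convex term at a minimiser is done in \cite{BC} for smoothing couplings. Lipschitz bounds for a merely bounded (or $L^p$) right-hand side are known from \cite{CGlip}; what matters here is the exponent. To reach it we compare $u$ with a translate whose displacement is linear in time. This is the PDE form of bending an optimal trajectory, and it is used with the adjoint method in \cite[Section 2]{C25} to obtain H\"older estimates. A multi-scale bound on the velocity of minimisers, for first-order problems, appears in \cite{KKS}. The step we believe to be new is Lemma \ref{decay}, on the decay of the distance from $u$ to Lipschitz functions.

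Section \ref{prelim} contains the two estimates, and Section \ref{existence} the proof of Theorem \ref{main}.

\section{Notations and preliminaries}\label{prelim}

The space $W^{2,1}_p(Q)$ consists of the functions $z$ with $z,z_t,\nabla z,D^2z\in L^p(Q)$. If $p>N+2$, then $z$ and $\nabla z$ are H\"older continuous on $\overline Q$. A classical solution is one in $C^{2,1}(Q)\cap C(\overline Q)$. Functions on $\T$ are identified with periodic functions on $\R^N$. We use three standard facts on linear equations; see \cite[Chapters II--IV]{LSU}.

\begin{itemize}
\item[(L1)] The kernel $\Gamma_t$ of the heat semigroup $e^{t\Delta}$ on $\T$ is a probability density. It satisfies $\|\nabla\Gamma_t\|_1\le Ct^{-1/2}$ for $t>0$, and $\|\Gamma_t\|_\infty\le Ct^{-N/2}$ for $0<t\le1$.

\item[(L2)] Let $N+2<p<\infty$, $b\in L^\infty(Q;\R^N)$, $c,g\in L^p(Q)$ and $z_0\in C^2(\T)$. The problem $z_t-\Delta z+b\cdot\nabla z+cz=g$, $z(0)=z_0$, has a unique solution in $W^{2,1}_p(Q)$. It is non-negative if $g=0$ and $z_0\ge0$. If $b,c,g$ are locally H\"older continuous in $Q$, so are $z_t$ and $D^2z$.

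\item[(L3)] Let $z$ be continuous on $\T\times[t_0,t_1]$ and of class $W^{2,1}_2$ away from $t=t_0$. If $z_t-\Delta z+b\cdot\nabla z\le a$ a.e., with $b$ bounded and $a$ constant, then $\max z(\cdot,t_1)\le\max z(\cdot,t_0)+a(t_1-t_0)$.
\end{itemize}

\subsection{Regularity of the Hamilton-Jacobi equation}

In this subsection time runs forward. Given $g\in L^\infty(Q)$ and $u_0\in C^2(\T)$, consider
\begin{equation}\label{HJ}
u_t-\Delta u+H(\nabla u)=g\quad\text{in }Q,\qquad u(0)=u_0.
\end{equation}
By a solution we mean one that lies in $W^{2,1}_p(Q)$ for every $p<\infty$.

\begin{prop}\label{lip}
Problem \eqref{HJ} has a solution. For each $\eps\in(0,\gamma)$, every solution satisfies
\begin{equation}\label{lipest}
\|\nabla u\|_\infty^{\gamma-\eps}\le\|g\|_\infty+C,
\end{equation}
where $C$ depends only on $\eps,N,H,T$ and $\|\nabla u_0\|_\infty$.
\end{prop}

Fix a solution $u$ and put $G=\|g\|_\infty$. For $K>0$ define
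\[
\omega(K)=\sup\big\{u(x+h,t)-u(x,t)-K|h| \;:\; x,h\in\R^N,\ t\in[0,T]\big\}.
\]
The function $\omega$ is non-negative and non-increasing. It measures how far $u(\cdot,t)$ is from being $K$-Lipschitz: for each $t$, the periodic function $\phi(x)=\inf_y\{u(y,t)+K|x-y|\}$ satisfies
\begin{equation}\label{approx}
\|\nabla\phi\|_\infty\le K,\qquad 0\le u(\cdot,t)-\phi\le\omega(K).
\end{equation}

\begin{lem}\label{decay}
There is $C_0\ge2$, depending only on $H$, such that for every $K\ge\max\{1,\|\nabla u_0\|_\infty,G^{1/\gamma}\}$,
\[
\omega(K)\le2GT\qquad\text{and}\qquad\omega(C_0K)\le\frac{2G}{K^\gamma}\,\omega(K).
\]
\end{lem}

\begin{proof}
Let $b=\nabla H(\nabla u)$, a bounded vector field, and $\Lcal=\partial_t-\Delta+b\cdot\nabla$. Since $b\cdot\nabla u-H(\nabla u)=L(b)$, we have $\Lcal u=g+L(b)$. Let $\xi(t)$ be an affine path with velocity $q$, and $v(x,t)=u(x+\xi(t),t)$. Then
\[
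\Lcal v=g(x+\xi(t),t)+(b+q)\cdot\nabla v-H(\nabla v)\le G+L(b+q),
\]
and therefore
\begin{equation}\label{shift}
\Lcal(v-u)\le2G+L(b+q)-L(b).
\end{equation}
For the constant path $\xi\equiv h$, (L3) gives
\begin{equation}\label{crude}
u(x+h,t)-u(x,t)\le K|h|+2Gt,
\end{equation}
which proves the first inequality.

For the second, we may assume that $\omega:=\omega(K)$ is positive. Set $\tau=\omega/K^\gamma$. We have to show that, for all $x$, $h$ and $t_1\in[0,T]$,
\begin{equation}\label{goal}
u(x+h,t_1)-u(x,t_1)\le C_0K|h|+2G\tau.
\end{equation}
If $t_1\le\tau$, this follows from \eqref{crude}. If $K|h|\ge\omega$, the left-hand side is at most $K|h|+\omega\le2K|h|$. So we suppose that
\[
t_0:=t_1-\tau>0,\qquad\theta:=K|h|/\omega\in(0,1),
\]
and we work on $\T\times[t_0,t_1]$. The constants $C_1,C_2$ below depend only on $H$.

Take $\xi(t)=(t-t_0)h/\tau$. Its velocity is $q=\theta e$, where $|e|=K^{\gamma-1}$, that is, $|e|^{\gamma'}=K^\gamma$. By convexity, $L(b+q)-L(b)\le\theta\,(L(b+e)-L(b))$. Hence \eqref{shift} and \eqref{Lass} give
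\begin{equation}\label{cost}
\Lcal(v-u)\le2G+C_1\theta\,(|b|^{\gamma'}+K^\gamma).
\end{equation}

We cancel the term $|b|^{\gamma'}$ by means of $u$ itself. Let $\phi$ be as in \eqref{approx} at time $t_0$, and let $\psi(t)=e^{(t-t_0)\Delta}\phi$, so that $|\nabla\psi|\le K$. By \eqref{Lass}, $G\le K^\gamma$ and Young's inequality,
\begin{equation}\label{gain}
\Lcal(u-\psi)=g+L(b)-b\cdot\nabla\psi\ge\frac{|b|^{\gamma'}}{2C_L}-C_2K^\gamma.
\end{equation}
Moreover $(\partial_t-\Delta)(u-\psi)\le G$, because $H\ge0$. Thus (L3) and \eqref{approx} give
\begin{equation}\label{close}
(u-\psi)(\cdot,t_1)\le\omega+G\tau\le2\omega.
\end{equation}

Now let $A=2C_LC_1$ and $z=v-u-A\theta(u-\psi)$. At time $t_0$ we have $v=u\ge\psi$, so $z\le0$. By \eqref{cost} and \eqref{gain}, $\Lcal z\le2G+(C_1+AC_2)\theta K^\gamma$. From (L3), \eqref{close} and $\tau K^\gamma=\omega$ we obtain
\[
u(x+h,t_1)-u(x,t_1)\le2G\tau+(2A+C_1+AC_2)\,\theta\omega.
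\]
Since $\theta\omega=K|h|$, this proves \eqref{goal} with $C_0=2+2A+C_1+AC_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lip}]
Put $\Lambda=\|\nabla u\|_\infty$. To prove \eqref{lipest}, it is enough to bound $\Lambda$ under the assumption $G\le\Lambda^{\gamma-\eps}$.

Fix an integer $n\ge4\gamma/\eps$ and let $K_j=C_0^{j-n}\Lambda/2$ for $0\le j\le n$. We may suppose that $\Lambda$ is so large, in terms of $\eps$, $H$ and $\|\nabla u_0\|_\infty$, that
\[
K_0\ge\max\{1,\|\nabla u_0\|_\infty\},\qquad 2GK_j^{-\gamma}\le2(2C_0^n)^\gamma\Lambda^{-\eps}\le\Lambda^{-\eps/2}\le1.
\]
Then $n$ applications of Lemma \ref{decay} give
\[
\omega(\Lambda/2)\le\Lambda^{-n\eps/2}\cdot2GT\le2T\Lambda^{-\gamma}.
\]
Let $\tau=\Lambda^{-2\gamma}$, $t\in[0,T]$ and $s=\max\{t-\tau,0\}$. Duhamel's formula reads
\begin{equation}\label{duhHJ}
u(t)=e^{(t-s)\Delta}u(s)+\int_s^te^{(t-r)\Delta}\big(g-H(\nabla u)\big)(r)\,dr.
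\end{equation}
By (L1), the gradient of the integral is at most $C\tau^{1/2}\Lambda^\gamma=C$. The gradient of the first term is at most $\Lambda/2$ if $s=0$. If $s>0$, by \eqref{approx} with $K=\Lambda/2$ it is at most
\[
\Lambda/2+C\tau^{-1/2}\omega(\Lambda/2)\le\Lambda/2+2CT.
\]
Therefore $\Lambda\le\Lambda/2+C(1+2T)$, and \eqref{lipest} follows.

Existence is now routine. Since $H$ is locally Lipschitz, (L1) and the contraction principle solve \eqref{duhHJ} in $C([s,s+\delta];C^1(\T))$, with $\delta>0$ depending only on $N$, $H$, $G$ and a bound for $\|\nabla u(s)\|_\infty$. On any compact interval $[0,T']$ of existence, $u_t-\Delta u$ is bounded, so $u\in W^{2,1}_p$ for all $p<\infty$ by (L2). Hence \eqref{lipest} holds there, with a constant independent of $T'\le T$. The solution thus extends to $[0,T]$.
\end{proof}

\subsection{Regularity of the Fokker-Planck equation}

Let $(m,w)\in\Kcal_1$. As usual, \eqref{FP} implies that $t\mapsto m(t)$ has a weakly continuous representative on $[0,T]$, with values in the probability measures; this defines $m(T)$. For $0\le s<t\le T$ and $\varphi\in C^{2,1}(\T\times[s,t])$,
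\begin{equation}\label{test}
\int_\T\varphi(t)\,m(t)-\int_\T\varphi(s)\,m(s)=\int_s^t\!\!\int_\T(\varphi_t+\Delta\varphi)\,m+w\cdot\nabla\varphi.
\end{equation}
Choosing $\varphi(r)=e^{(t-r)\Delta}\zeta$ with $\zeta$ smooth, we get
\begin{equation}\label{duhFP}
m(t)=e^{(t-s)\Delta}m(s)-\int_s^t\nabla\Gamma_{t-r}*w(r)\,dr.
\end{equation}

\begin{lem}\label{sup}
Let $(m,w)\in\Kcal_1$, with $m$ bounded and $|w|\le Bm$ for some constant $B\ge1$. Then $\|m\|_\infty\le CB^N$, where $C$ depends only on $N$ and $\|m_0\|_\infty$.
\end{lem}

\begin{proof}
Let $0<\tau\le1$ and use \eqref{duhFP} with $s=\max\{t-\tau,0\}$. Since $m(s)$ has unit mass, (L1) gives
\[
\|m\|_\infty\le\|m_0\|_\infty+C\tau^{-N/2}+C\tau^{1/2}B\|m\|_\infty
\]
for some $C=C(N)\ge1$. Choose $\tau=(2CB)^{-2}$.
\end{proof}

\section{Existence of solutions}\label{existence}

We first recall the notion of weak solution used in \cite{CT}. It involves an exponent $q=q(\alpha,\gamma,N)\le\infty$ whose value is irrelevant here, since our $u$ is bounded.

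\begin{defn}\label{weak}
A weak solution of \eqref{MFG} is a pair $(u,m)\in L^q(Q)\times L^{\alpha+1}(Q)$ such that:
\begin{itemize}
\item[(i)] $|\nabla u|^\gamma$, $mL(\nabla H(\nabla u))$ and $m\nabla H(\nabla u)$ are integrable on $Q$;
\item[(ii)] $-u_t-\Delta u+H(\nabla u)\le-f(x,m)$ and $u(T)\le u_T$ in the sense of distributions;
\item[(iii)] \eqref{FP} holds with $w=-m\nabla H(\nabla u)$;
\item[(iv)] the energy identity holds:\footnote{The arXiv version of \cite{CT} prints $+f$ in this identity. That is a misprint: the sign is determined by the first equation of \eqref{MFG}.}
\begin{equation}\label{identity}
\int_Qm\,\big(L(\nabla H(\nabla u))-f(x,m)\big)+\int_\T u_T\,m(T)=\int_\T u(0)\,m_0.
\end{equation}
\end{itemize}
\end{defn}

We begin with bounded couplings, for which $\Ecal$ is finite on all of $\Kcal_1$.

\begin{lem}\label{min}
If $f$ is continuous and bounded, then $\Ecal$ has a minimiser on $\Kcal_1$.
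\end{lem}

\begin{proof}
The set $\Kcal_1$ contains $(e^{t\Delta}m_0,0)$. Since $|F(x,m)|\le\|f\|_\infty m$ and $m(t)$ has unit mass, \eqref{Lass} gives $\Ecal(m,w)\ge C_L^{-1}\int_Q|w|^{\gamma'}m^{1-\gamma'}-C$. By H\"older's inequality, a minimising sequence $(m_n,w_n)$ therefore satisfies
\begin{equation}\label{equi}
\int_S|w_n|\le C\Big(\int_Sm_n\Big)^{1/\gamma}\qquad\text{for every measurable }S\subset Q.
\end{equation}
In particular $w_n$ is bounded in $L^1(Q)$. By \eqref{duhFP}, $e^{t\Delta}m_0-m_n$ is the space-time convolution of $w_n$ with the fixed kernel $\nabla\Gamma\in L^1(Q)$. Such a convolution is a compact operator on $L^1(Q)$ by the Kolmogorov-Riesz theorem (cf.\ \cite[Corollary 4.28]{B}), so $m_n\to m$ in $L^1(Q)$ along a subsequence. Now \eqref{equi} shows that $w_n$ is equi-integrable. By the Dunford-Pettis theorem, $w_n\rightharpoonup w$ in $L^1$ along a further subsequence.

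The limit solves \eqref{FP}, and $\int_QF(x,m_n)\to\int_QF(x,m)$. The terminal term converges too, by \eqref{test} with $\varphi=u_T$. Finally,
\[
mL(-w/m)=\sup_p\{-p\cdot w-mH(p)\}
\]
is convex and lower semicontinuous in $(m,w)$, and is at least $-H(0)m$. Its integral is thus weakly lower semicontinuous on $L^1$, by the lemmas of Fatou and Mazur. It follows that $(m,w)$ belongs to $\Kcal_1$ and is a minimiser.
\end{proof}

\subsection{A convex problem}

\begin{prop}\label{bounded}
Let $f$ be continuous and bounded, and let $(m,w)$ minimise $\Ecal$ on $\Kcal_1$. Then there is $u$ such that $u,m\in W^{2,1}_p(Q)$ for every $p<\infty$, $w=-m\nabla H(\nabla u)$, and \eqref{MFG} and \eqref{identity} hold.
\end{prop}

\begin{proof}
{\bf 1.} Set $g=f(x,m)\in L^\infty(Q)$ and $\Jcal(\mu,v)=\Acal(\mu,v)-\int_Qg\mu$. For $(\mu,v)\in\Kcal_1$ and $\lambda\in(0,1)$, compare $(m,w)$ with $(1-\lambda)(m,w)+\lambda(\mu,v)$. Since $\Acal$ is convex,
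\[
\Acal(\mu,v)-\Acal(m,w)\ge\int_Q\frac{F(x,m+\lambda(\mu-m))-F(x,m)}{\lambda}.
\]
As $\lambda\to0$, the right-hand side tends to $\int_Qg(\mu-m)$ by dominated convergence. So $(m,w)$ minimises $\Jcal$ on $\Kcal_1$.

{\bf 2.} After reversing time, Proposition \ref{lip} provides a solution of
\[
-u_t-\Delta u+H(\nabla u)=-g,\qquad u(T)=u_T.
\]
We may take $\varphi=u$ in \eqref{test}. Indeed, approximate the bounded function $u_t+\Delta u$ boundedly a.e.\ by smooth functions $g_n$, and solve $\partial_t\varphi_n+\Delta\varphi_n=g_n$ with $\varphi_n(T)=u_T$. Then $\varphi_n\in C^{2,1}(\overline Q)$, and $\varphi_n\to u$, $\nabla\varphi_n\to\nabla u$ pointwise and boundedly, by Duhamel's formula. We obtain, for every $(\mu,v)\in\Kcal_1$,
\begin{equation}\label{verif}
\Jcal(\mu,v)=\int_\T u(0)\,m_0+\int_Q\Big[\mu L\Big(-\frac v\mu\Big)+\mu H(\nabla u)+v\cdot\nabla u\Big].
\end{equation}
By Fenchel's inequality the bracket is non-negative, and it vanishes exactly where $v=-b\mu$, with $b=\nabla H(\nabla u)$.

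{\bf 3.} The field $b$ is bounded and $\diverg b\in L^p(Q)$ for all $p<\infty$. By (L2), the problem
\[
\rho_t-\Delta\rho-\diverg(b\rho)=0,\qquad\rho(0)=m_0,
\]
has a non-negative solution in every $W^{2,1}_p(Q)$, $p<\infty$. The bracket in \eqref{verif} vanishes for $(\rho,-b\rho)\in\Kcal_1$. By Step 1 it must also vanish a.e.\ for $(m,w)$. Hence $w=-bm$, and \eqref{verif} becomes \eqref{identity}.

Finally, by \eqref{duhFP} and (L1), the bounded function $y(t)=\|m(t)-\rho(t)\|_{L^1(\T)}$ satisfies $y(t)\le C\int_0^t(t-r)^{-1/2}y(r)\,dr$. The singular Gronwall lemma gives $y=0$, that is, $m=\rho$.
\end{proof}

\subsection{Smooth solutions}

\begin{proof}[Proof of Theorem \ref{main}]
For $k\ge1$ let $f_k(x,m)=f(x,\min\{m,k\})$, with primitive $F_k$ and energy $\Ecal_k$. Each $f_k$ is bounded and satisfies \eqref{fass} with the same constant $C_f$. Let $(m_k,w_k)$ and $u_k$ be given by Lemma \ref{min} and Proposition \ref{bounded} for the coupling $f_k$.

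{\bf 1.} We bound $m_k$ uniformly in $k$. Put $\Lambda_k=\|\nabla u_k\|_\infty$. By \eqref{Lass} and Lemma \ref{sup},
\[
\|m_k\|_\infty\le C(1+\Lambda_k)^{(\gamma-1)N}.
\]
Since $\alpha<\gamma'/N$, we can fix $\eps>0$ with $(\gamma-1)N\alpha<\gamma-\eps$. By \eqref{lipest} and \eqref{fass},
\[
\Lambda_k^{\gamma-\eps}\le C_f(1+\|m_k\|_\infty)^\alpha+C\le C(1+\Lambda_k)^{(\gamma-1)N\alpha},
\]
with constants independent of $k$. Thus $\Lambda_k$ is bounded, and there is $M\ge1$ such that $m_k\le M$ for all $k$.

{\bf 2.} Let $(u,m,w)=(u_M,m_M,w_M)$. Since $m\le M$, the truncation is inactive, so $(u,m)$ satisfies \eqref{MFG} and \eqref{identity}. As $u$, $\nabla u$ and $m$ are bounded, $(m,w)\in\Kcal$ and $(u,m)$ is a weak solution. For $k\ge M$, the energies $\Ecal$, $\Ecal_M$ and $\Ecal_k$ agree on pairs with density at most $M$. Hence, for every $(\mu,v)\in\Kcal$,
\[
\Ecal(m,w)=\Ecal_M(m,w)\le\Ecal_M(m_k,w_k)=\Ecal_k(m_k,w_k)\le\Ecal_k(\mu,v).
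\]
Since $|F_k(x,\mu)|\le C_f(1+\mu)^{\alpha+1}\in L^1(Q)$, the right-hand side tends to $\Ecal(\mu,v)$ as $k\to\infty$. So $(m,w)$ minimises $\Ecal$ on $\Kcal$.

{\bf 3.} The functions $m$ and $\nabla u$ are H\"older continuous on $\overline Q$. If $f$ is locally H\"older continuous, then $H(\nabla u)+f(x,m)$ is H\"older continuous, and by (L2) $u_t$ and $D^2u$ are locally H\"older continuous in $Q$. Since $H\in C^3$, the same holds for $\nabla H(\nabla u)$ and its divergence. Applying (L2) to the second equation, we conclude that $m\in C^{2,1}(Q)$.
\end{proof}

\begin{rem}\label{holder}
If $f$ is merely continuous in $x$, classical solutions need not exist. Let $N\ge2$, and let $\chi:\T\to\R$ be smooth away from the origin and equal to $x_1x_2\log\big|\log|x|\big|$ near it. Then $\Delta\chi$ is continuous but $\chi\notin C^2$. The coupling $f(x,m)=c+\Delta\chi(x)$ satisfies the hypotheses of \cite{CT} for large $c$. If $u\in C^{2,1}(Q)$ solved the first equation of \eqref{MFG}, then $(\partial_t+\Delta)(u-\chi)=H(\nabla u)+c$ would be locally H\"older continuous. Interior Schauder regularity would give $u-\chi\in C^{2,1}(Q)$, hence $\chi\in C^2$, a contradiction.
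\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{B} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{BC} A. Briani and P. Cardaliaguet, Stable solutions in potential mean field game systems, \emph{NoDEA} 25 (2018); arXiv:1612.01877.

\bibitem{CGPT} P. Cardaliaguet, P. J. Graber, A. Porretta and D. Tonon, Second order mean field games with degenerate diffusion and local coupling, \emph{NoDEA} 22 (2015), 1287--1317.

\bibitem{C16} M. Cirant, Stationary focusing mean-field games, \emph{Comm. Partial Differential Equations} 41 (2016), 1324--1346.

\bibitem{C25} M. Cirant, On the improvement of H\"older seminorms in superquadratic Hamilton-Jacobi equations, \emph{J. Funct. Anal.} (2025); arXiv:2208.00082.

\bibitem{CGh} M. Cirant and D. Ghilli, Existence and non-existence for time-dependent mean field games with strong aggregation, \emph{Math. Ann.} 383 (2022); arXiv:2011.00798.

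\bibitem{CGlip} M. Cirant and A. Goffi, Lipschitz regularity for viscous Hamilton-Jacobi equations with $L^p$ terms, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020); arXiv:1812.03706.

\bibitem{CGmax} M. Cirant and A. Goffi, Maximal $L^q$-regularity for parabolic Hamilton-Jacobi equations and applications to Mean Field Games, \emph{Ann. PDE} 7 (2021); arXiv:2007.14873.

\bibitem{CT} M. Cirant and D. Tonon, Time-dependent focusing Mean-Field Games: the sub-critical case, \emph{J. Dynam. Differential Equations} 31 (2019), 49--79. Numbering refers to arXiv:1704.04014.

\bibitem{G} A. Goffi, Quantitative maximal $L^2$-regularity for viscous Hamilton-Jacobi PDEs in 2D and Mean Field Games, arXiv:2603.09515 (2026).

\bibitem{GPS} D. A. Gomes, E. Pimentel and H. S\'anchez-Morgado, Time-dependent mean-field games in the subquadratic case, \emph{Comm. Partial Differential Equations} 40 (2015), 40--76.

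\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines, Large population stochastic dynamic games: closed-loop McKean-Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006), 221--251.

\bibitem{KKS} K. Khanin, D. Khmelev and A. Sobolevskii, A blow-up phenomenon in the Hamilton-Jacobi equation in an unbounded domain, arXiv:math/0312395 (2003).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007), 229--260.

\end{thebibliography}

\end{document}
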